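\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\bidsmi}{\mathbf{b}_{-i}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\blocks}{\mathbf{B}}
\newcommand{\dists}{\mathbf{D}}

\title{Asymptotically Efficient Transaction Fee Mechanisms\\ for Leaderless Blockchain Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much welfare a transaction fee mechanism can guarantee when several strategic block producers build each block. Garimidi, Heimbach, and Roughgarden gave a mechanism that is strongly incentive-compatible for block producers (strongly BPIC) and obtains a $1-\frac1e\approx 63.2\%$ fraction of the optimal welfare at equilibrium. We show the following, where $k$ is the block size.
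\begin{itemize}
\item A new mechanism, the {\em clearing-price auction with equal sharing (CPA-EQ)}, is strongly BPIC and guarantees a fraction arbitrarily close to $1-\frac{1}{k+e-1}$. The hypotheses are those of the $63.2\%$ bound: valuations may be arbitrarily correlated, and block producers may have access to different transactions.
\item The rate is optimal. For every mechanism, there is a prior under which all equilibria in which users pay at most their valuations lose an $\Omega(1/k)$ fraction of the welfare.
\item The improvement uses blocks of size at least two and the burning of fees. Under mild conditions, we show that both are needed.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Transaction Fee Mechanisms with Multiple Block Producers}

A blockchain protocol rations its capacity through a {\em transaction fee mechanism (TFM)}, which selects transactions for execution and sets their fees. Two features separate a TFM from an ordinary auction. The protocol sees only the bids that block producers (BPs) choose to record, and the BPs are free to omit bids and to invent new ones. In leaderless protocols, such as those built on DAG-based consensus, many BPs propose blocks at once, so they also play a game among themselves.

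Garimidi, Heimbach, and Roughgarden~\cite{GHR25} modeled this setting. They call a TFM {\em strongly BPIC} if the intended behavior of the BPs is a Nash equilibrium that Pareto dominates all essentially different ones. They showed that a strongly BPIC TFM with dominant-strategy truthful bidding has no positive welfare guarantee. Their main theorem concerns FPA-EQ, a first-price auction whose revenue is divided evenly among the BPs. It is strongly BPIC, and it obtains at least a $1-\frac1e$ fraction of the optimal expected welfare in every equilibrium in which the BPs respect its inclusion rule.

\subsection{The $1-\frac1e$ Barrier}

That analysis is tight for FPA-EQ, however large the blocks are (Example~\ref{ex:fpa}). In a first-price auction, a user that raises its bid pays more whenever it wins. A high-value user may therefore prefer to bid low and hope for low demand. When valuations are correlated, a whole block's worth of users can lose this gamble together.

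Second-price payments would remove the gamble, but they depend on losing bids, which the protocol does not see. If a slot is set aside to record a losing bid, BPs that collect the resulting fees want to inflate that bid. If the fees are all burned, the BPs have no reason to include anything. We ask whether a strongly BPIC TFM can nevertheless approach full efficiency, with no assumptions on the prior.

\subsection{Our Contributions}

\begin{itemize}
\item We define the CPA-EQ mechanism, which has a parameter $\eps\in(0,1]$. An included transaction pays $\eps$ times its bid to the BPs. It also pays $1-\eps$ times a market-clearing price, computed from the included bids alone, and this part is burned. The mechanism is strongly BPIC, and the case $\eps=1$ is FPA-EQ.

\item We prove a welfare guarantee for CPA-EQ under the hypotheses of the main theorem of~\cite{GHR25} (Theorem~\ref{t:main}). It is never below $1-\frac1e$, and it is strictly higher whenever $k\ge2$ and $\eps<\frac1e$. It is at least $1-\frac1k$ for $\eps\le\frac1k$, and as $\eps\to0$ it tends to
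\[
1-\frac{1}{k+e-1}.
\]
This is about $73.1\%$ for $k=2$, $91.5\%$ for $k=10$, and $99.0\%$ for $k=100$. If all $m$ BPs have access to all transactions, $k$ can be replaced by $mk$. The analysis is nearly exact, in that $e-1\approx1.72$ cannot be raised to $2.15$.

\item We prove three limitations that apply to general TFMs (Section~\ref{ss:limits}, which states the side conditions). A loss of order $1/k$ is unavoidable. Without burning, the loss is bounded away from zero for all $k$. For $k=1$, the constant $1-\frac1e$ is optimal.
\end{itemize}

The gain in welfare has a cost. For small $\eps$ the BPs may receive only a small part of the fees. Moreover, users and BPs could avoid the burn by settling off-chain. Such collusion is outside the model of~\cite{GHR25}, and we claim no resistance to it.

\subsection{Related Work}

\paragraph{TFMs with multiple proposers.}
The closest work is~\cite{GHR25}, from which we take the model, the equal sharing of revenue, and the matroid argument for strong BPIC. Other papers study censorship and duplicate inclusion~\cite{SMT25,SKWE26,MR26}. Milionis and Babel~\cite{MB26} let users choose how to route their transactions, and show that charging for each included copy is efficient in the large-market limit. Their result is for i.i.d.\ valuations and symmetric equilibria. We know of no earlier guarantee above $1-\frac1e$ under the hypotheses of~\cite{GHR25}.

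\paragraph{Uniform prices and burning.}
The ingredients of CPA-EQ have precedents. Lavi et al.~\cite{LSZ19} and Basu et al.~\cite{BEOS19} proposed charging every transaction the lowest included bid, on the grounds that a user rarely sets its own price. The same observation underlies earlier convergence results for double auctions~\cite{RSW94}. Burkett and Woodward~\cite{BW20} study last-accepted-bid pricing as a generalization of the first-price auction. With asymmetric BPs, our clearing prices are the maximum Walrasian prices~\cite{GS99}. Separating a burned fee from a payment to the BP comes from EIP-1559 (see~\cite{R21}), and Chung and Shi~\cite{CS23} combine burning with second-price payments. Mixtures of first- and second-price payments are analyzed in~\cite{vBBS21}. On the conflict between bid-dependent burning and off-chain agreements, see~\cite{R21,GY22}.

\paragraph{The price of anarchy of auctions.}
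The $1-\frac1e$ bound for first-price auctions is due to Syrgkanis and Tardos~\cite{ST13}, whose randomized bid we use. Lucier and Paes Leme~\cite{LP11} showed that deviations based only on a bidder's own information can handle correlated valuations. With correlation, the bound is tight for the worst equilibrium~\cite{S14} and even for the best one~\cite{JL23b}. For one item and independent valuations, it was improved to $0.743$~\cite{HTW18} and then to the tight $1-1/e^2$~\cite{JL23a}. Multi-unit first-price auctions become efficient as supply grows when valuations are independent and satisfy density conditions~\cite{Sw99,HSV26}. Walrasian mechanisms have constant-factor guarantees in general~\cite{BLNP14}, and Walrasian and uniform-price auctions are nearly efficient in large markets with enough noise in supply or participation~\cite{CT16,FILRS16}. Our bound holds for each fixed $k$ and uses no independence, density, or noise assumption.

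\section{The Model}

We work in the model of~\cite{GHR25}, which this section recalls.

\subsection{The Players}

There is a set $I$ of $n$ users, each with one transaction, and a set $J$ of $m$ BPs. User $i$ has a private valuation $v_i\ge0$ and submits a bid $b_i\ge0$. Its utility is $v_i$ if it is confirmed, minus its payment. The profile $\vals$ is drawn from a commonly known prior $\dists$, which may be correlated. Valuations have finite expectations.

BP $j$ has access to a commonly known set $S_j\subseteq I$. It proposes a {\em block}, a set of at most $k$ transactions with their bids. Each of these either belongs to $S_j$ or is a {\em shill} created by $j$. A BP's payoff is its revenue from transactions that it did not create, less the fees it pays for its shills. The tuple $(I,J,S_1,\dots,S_m,k)$ is the {\em game structure}. It is {\em BP-symmetric} if $S_j=I$ for all $j$.

We write $N(i)=\{j:i\in S_j\}$, and discard any user for which this set is empty. For a shill $i$ created by $j$, we set $N(i)=\{j\}$. A set of transactions is {\em packable} if each member $i$ can be assigned to a BP in $N(i)$ so that no BP receives more than $k$.

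\subsection{The Game}

First, users learn their valuations and bid simultaneously. Then the BPs observe the bid vector $\bids$ and simultaneously choose blocks, forming an {\em allocation} $\blocks=(B_1,\dots,B_m)$. The set of included transactions is $T(\blocks)=\bigcup_jB_j$. Players may randomize. In a {\em subgame perfect equilibrium (SPE)}, the BPs play a Nash equilibrium after every bid vector, and the users play a Bayes-Nash equilibrium given the BPs' strategies.

\subsection{Transaction Fee Mechanisms}

A TFM consists of four deterministic rules, which may depend on the game structure but not on the prior. The {\em inclusion rule} recommends an allocation $\mathbf y(\bids)$. As functions of the allocation actually chosen, the {\em confirmation rule} selects the included transactions to execute, the {\em payment rule} sets their fees, and the {\em distribution rule} sets the BPs' revenues. Fees and revenues are nonnegative. A confirmed transaction pays at most its bid, and all others pay nothing. Total revenue is at most total fees, and the difference is {\em burned}.

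\subsection{Incentive Compatibility}

Two allocations are {\em equivalent} if their confirmed transactions have the same multiset of positive bids. A TFM is {\em strongly BPIC} if, for every $\bids$:
\begin{enumerate}
\item $\mathbf y(\bids)$ is a Nash equilibrium among the BPs; and
\item $\mathbf y(\bids)$ Pareto dominates, for the BPs, each Nash equilibrium allocation that is not equivalent to it.
\end{enumerate}
An SPE is {\em inclusion-rule respecting (IRR)} if, after every $\bids$, the BPs choose an allocation equivalent to $\mathbf y(\bids)$.

\subsection{Approximate Welfare Guarantees}

The welfare $W$ is the total valuation of the confirmed users. The benchmark $\OPT=\OPT(\vals)$ is the largest total valuation of a packable set of users. The main theorem of~\cite{GHR25} states that $\E[W]\ge(1-\frac1e)\E[\OPT]$ in every IRR SPE of FPA-EQ. Their tight example, adapted from~\cite{S14}, scales to any block size.

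\begin{example}[Large Blocks Do Not Help FPA-EQ]\label{ex:fpa}
There is one BP. Each of $k$ users has valuation 1, bids 0, and is favored in ties. Another $k+1$ users bid truthfully and share a valuation $x$ with CDF $\frac{1}{e(1-x)}$ on $[0,1-\frac1e]$. A user in the second group cannot win for less than $x$. A user in the first group earns $\frac1e$ from every bid in $[0,1-\frac1e]$, and less from higher bids. This is therefore an IRR SPE. Here $\OPT=k$, while $\E[W]=k(\frac1e+\E[x])=k(1-\frac1e)$.
\end{example}

\section{CPA-EQ: A Strongly BPIC and Asymptotically Efficient TFM}\label{s:main}

\subsection{How Much Room Is There?}\label{ss:limits}

We begin with three limits on any improvement, proved in the appendix. Call an SPE {\em non-overpaying} if, with probability 1, no user pays more than its valuation. This is automatic when users do not overbid, and we will see that it holds in every IRR SPE of CPA-EQ.

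\begin{theorem}[A $1/k$ Loss Is Unavoidable]\label{t:rate}
For every $k$, there are a game structure with one BP and block size $k$, and a prior, such that every non-overpaying SPE of every TFM has $\E[W]\le(1-\frac{1}{384k})\,\E[\OPT]$.
\end{theorem}

In the hard instance, efficiency requires a high-value user to pay more when demand is high than when it is low. But when the block is filled by the same high-value users in both cases, the protocol cannot tell the cases apart.

Next, consider a single BP. A TFM is {\em burn-free} if the BP receives all fees, so that its payoff is the total payment of the users. It is {\em shill-blind} if replacing a transaction in a block by a shill with the same bid does not change what the other transactions pay. This says only that the protocol cannot recognize shills.

\begin{theorem}[Burning Is Necessary]\label{t:burn}
For every $k$, there are a game structure with one BP and block size $k$, and a prior, such that every non-overpaying SPE of every burn-free, shill-blind TFM has $\E[W]\le(1-\frac1{260})\,\E[\OPT]$.
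\end{theorem}

Here the obstacle is that the BP can fake high demand at no cost. We have not optimized the constants in these two theorems.

Finally, say that a single BP {\em breaks ties consistently} if it always picks the first payoff-maximizing block in some fixed ordering of all blocks.

\begin{theorem}[$1-\frac1e$ Is Optimal for Unit Blocks]\label{t:one}
For every $\gamma>0$, there are a game structure with $m=k=1$ and a prior $\dists$ such that every strongly BPIC TFM satisfies at least one of the following:
\begin{enumerate}
\item[(i)] for some prior with $\E[\OPT]>0$, it has an IRR SPE with welfare 0;
\item[(ii)] under $\dists$, every SPE in which the BP breaks ties consistently has $\E[W]\le(1-\frac1e+\gamma)\,\E[\OPT]$.
\end{enumerate}
\end{theorem}

The natural target is thus a TFM that burns fees, guarantees $1-\frac1e$ at $k=1$, and loses an $O(1/k)$ fraction in general.

\subsection{The CPA-EQ TFM}

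For a set $X$ of transactions and $x\ge0$, let $X_x$ denote the members of $X$ that bid strictly more than $x$. A {\em twin} of transaction $i$ is a new, imaginary transaction $i'$ with $N(i')=N(i)$. We abbreviate $X\cup\{i\}$ as $X+i$.

\begin{definition}[Clearing Price]
The {\em clearing price} of a member $i$ of a packable set $T$ is
\[
q_i=\min\{x\ge0: T_x+i'\text{ is packable}\}.
\]
\end{definition}

In words, $q_i$ is the bid that a twin of $i$ would have to beat to get in. The minimum is attained at 0 or at a bid, so it can be found by bipartite matching. Also $q_i\le b_i$, because at $x=b_i$ the twin can take the place of $i$. In the BP-symmetric setting without shills, $q_i$ is the lowest included bid if $mk$ distinct transactions are included, and is 0 otherwise.

For $\eps\in(0,1]$, the mechanism CPA-EQ$(\eps)$ has the following rules.
\begin{itemize}
\item {\em Inclusion:} recommend a shill-free allocation that maximizes $\sum_{i\in T(\blocks)}b_i$.
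\item {\em Confirmation:} confirm all of $T(\blocks)$.
\item {\em Payment:} charge each $i\in T(\blocks)$ the fee $p_i=\eps b_i+(1-\eps)q_i$, where $q_i$ is its clearing price in $T(\blocks)$.
\item {\em Distribution:} pay each BP $\frac{\eps}{m}\sum_{i\in T(\blocks)}b_i$.
\end{itemize}
Since $\eps b_i\le p_i\le b_i$, this is a valid TFM.

\begin{prop}[CPA-EQ Is Strongly BPIC]\label{p:bpic}
For every game structure and every $\eps\in(0,1]$, CPA-EQ$(\eps)$ is strongly BPIC. Moreover, no Nash equilibrium among the BPs uses a shill with a positive bid.
\end{prop}

\begin{proof}
A shill with bid $b>0$ costs its creator at least $\eps b$ and does not affect the revenue from any other transaction. Deleting all such shills from a block is thus a strict improvement, whatever the other BPs do. This proves the second claim.

In an allocation without such shills, each BP's payoff is $\eps/m$ times the total bid of the included users. The recommended allocation maximizes this common payoff. It is therefore a Nash equilibrium, and it Pareto dominates every equilibrium with a smaller total bid. An equilibrium with the same total bid is equivalent to it by Proposition~\ref{p:matroid}(b).
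\end{proof}

\subsection{A Welfare Guarantee for CPA-EQ}

Define $\delta(1,\eps)=\frac1e$ and, for $k\ge2$,
\[
\delta(k,\eps)=
\begin{cases}
\min\left\{\dfrac1e,\ \dfrac{1-\eps}{k-1+e(1-\eps k)}\right\}&\text{if }\eps\le1/k,\\[3mm]
\min\left\{\dfrac1e,\ \eps\right\}&\text{if }\eps>1/k.
\end{cases}
\]

\begin{theorem}[CPA-EQ Is Asymptotically Efficient]\label{t:main}
For every game structure with block size $k$, every prior, and every $\eps\in(0,1]$, every IRR SPE of CPA-EQ$(\eps)$ is non-overpaying and satisfies
\[
\E[W]\ge(1-\delta(k,\eps))\cdot\E[\OPT].
\]
In particular, the guarantee is at least $1-\frac1k$ when $\eps\le\frac1k$, and it tends to $1-\frac1{k+e-1}$ as $\eps\to0$.
\end{theorem}

The proof has three steps. We first reduce the game to a one-shot auction. We then attach two prices to each BP, which control what a user can gain by changing its bid. Last, we compare two deviations in terms of the total amount $\Delta$ by which winning bids exceed their clearing prices. Truthful bidding shows that the welfare loss is at most about $\Delta/(k-1)$. A randomized raise shows that the loss is at most $(\OPT-\Delta)/e$. Eliminating $\Delta$ gives the theorem.

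\paragraph{From IRR SPE to a one-shot auction.}
In the {\em clearing-price auction}, the winners form a packable set $A\subseteq I$ of maximum total bid. Each winner pays $\eps b_i+(1-\eps)q_i$, with $q_i$ computed in $A$. The choice among maximum sets may depend arbitrarily on $\bids$ and on an independent random seed.

\begin{lemma}\label{l:reduce}
The users' strategies in an IRR SPE of CPA-EQ$(\eps)$ form a Bayes-Nash equilibrium of a clearing-price auction with the same winners and payments.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:bpic}, after every bid vector all included shills bid 0. The IRR condition then implies that the included users have maximum total bid. A zero-bid shill lies in no set $T_x$, so it affects no clearing price. The BPs' randomness serves as the seed.
\end{proof}

Through Lemma~\ref{l:truth} we fix the seed, so that the outcome is a function of $\bids$. The packable sets are the independent sets of a matroid, with rank function $r$ (Appendix~\ref{a:matroid}). For disjoint sets $X$ and $Y$, say that $X$ {\em leaves room for} $Y$ if $r(X\cup Y)=r(X)+|Y|$. By Proposition~\ref{p:matroid}, this property survives shrinking $X$ or $Y$, the set $A_x$ is a basis of $I_x$, and $I_x$ leaves room for $Y$ exactly when $A_x\cup Y$ is packable.

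Fix a user $i$ and let $V_x=I_x\setminus\{i\}$. Define the {\em threshold} and the {\em cap} of $i$ by
\[
\alpha_i=\min\{x\ge0:V_x\text{ leaves room for }\{i\}\},\qquad
\beta_i=\min\{x\ge0:V_x\text{ leaves room for }\{i,i'\}\},
\]
with $\beta_i=\infty$ if there is no such $x$. Both depend only on $\bidsmi$, and $\alpha_i\le\beta_i$.

\begin{lemma}[Thresholds and Caps]\label{l:user}
User $i$ wins if $b_i>\alpha_i$ and loses if $b_i<\alpha_i$. When it wins, $q_i=\min\{b_i,\beta_i\}$.
\end{lemma}

\begin{proof}
If $b_i>\alpha_i$, then at $x=\alpha_i$ the set $I_x=V_x+i$ has larger rank than $V_x$. Its basis $A_x$ must therefore contain $i$. If $i$ wins, then at $x=b_i$ we have $I_x=V_x$, and $A_x+i\subseteq A$ is packable. Hence $\alpha_i\le b_i$.

Now let $i$ win and let $x<b_i$. Then $A_x+i'$ is packable if and only if $r(V_x+i+i')-r(V_x+i)=1$. By submodularity and the symmetry between $i$ and $i'$, this increment is at most $r(V_x+i)-r(V_x)$. So it equals 1 exactly when $V_x$ leaves room for $\{i,i'\}$, that is, when $x\ge\beta_i$. Together with $q_i\le b_i$, this gives the formula.
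\end{proof}

\paragraph{Two prices for each BP.}
Fix $\bids$ and the winners $A$. Partition $A$ into sets $A^1,\dots,A^m$ with $A^j\subseteq S_j$ and $|A^j|\le k$. A {\em $j$-probe} is an imaginary transaction that only BP $j$ can include. Let $t_j$ be the least $x\ge0$ at which $A_x$ together with one $j$-probe is packable. For $k\ge2$, define $s_j\ge t_j$ in the same way with two $j$-probes. Put
\[
t(i)=\min_{j\in N(i)}t_j,\qquad s(i)=\min_{j\in N(i)}s_j.
\]

\begin{lemma}[Structure of the Prices]\label{l:prices}
The following hold, where statements about $s$ assume $k\ge2$.
\begin{enumerate}
\item[(a)] Every user $i$ has $\alpha_i\le t(i)$ and $\beta_i\le s(i)$.
\item[(b)] Every $i\in A^j$ has $q_i=t(i)=t_j$. Moreover, $\sum_{i\in A}q_i=k\sum_jt_j$.
\item[(c)] If $s_j>t_j$, then at least $k-1$ users $i\in A^j$ satisfy $b_i\ge s(i)=s_j$ and $\beta_i=t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
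For $j\in N(i)$, a twin of $i$ can take the place of a $j$-probe. So $I_x$ leaves room for one twin of $i$ at $x=t_j$, and for two twins at $x=s_j$. The same is true of $V_x\subseteq I_x$. Since $i\notin V_x$, one twin can be replaced by $i$ itself. This proves~(a).

For the other parts, let $d\in\{1,2\}$ and suppose that $A_x$ together with $d$ $j$-probes is not packable. By Proposition~\ref{p:matroid}(a), there is a set $Q\subseteq J$ containing $j$ such that at least $k|Q|-d+1$ members $i$ of $A_x$ have $N(i)\subseteq Q$. These users all lie in $\bigcup_{h\in Q}A^h$, so at least $k-d+1$ of them lie in $A^j$. The same set $Q$ shows that $d$ $h$-probes cannot be added to $A_x$ for any $h\in Q$.

Take $d=1$ and $0\le x<t_j$. We find that $|A^j|=k$ and that each $i\in A^j$ has $t(i)>x$. Hence $t(i)=t_j$ for all $i\in A^j$ (trivially so if $t_j=0$), and $t_j=0$ whenever $|A^j|<k$. Also $q_i=t(i)$, because a twin of $i$ can be added to $A_x$ exactly when an $h$-probe can be added for some $h\in N(i)$. This proves~(b).

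Take $d=2$, and choose $x\in[0,s_j)$ so close to $s_j$ that no bid and no $s_h$ lies in $(x,s_j)$. At least $k-1$ users $i\in A^j$ then have $b_i>x$ and $s(i)>x$, and so $b_i\ge s_j=s(i)$. For each of them, $\min\{b_i,\beta_i\}=q_i=t_j<b_i$, which forces $\beta_i=t_j$.
\end{proof}

Part~(c) is where the block size enters. In a block with $s_j>t_j$, all winners but one can raise their bids without moving their clearing prices.

We also use weak duality. For all $\lambda\ge0$ and $c_1,\dots,c_m\ge0$,
\begin{equation}\label{e:dual}
\lambda\cdot\OPT\le k\sum_jc_j+\sum_{i\in I}\Big(\lambda v_i-\min_{j\in N(i)}c_j\Big)^+,
\end{equation}
where $z^+=\max\{z,0\}$. Indeed, a user $i$ that an optimal packing assigns to $j$ has $\lambda v_i\le c_j+(\lambda v_i-\min_{h\in N(i)}c_h)^+$, and each $j$ is used at most $k$ times.

\paragraph{The price of anarchy of clearing-price auctions.}
Fix $\vals$ and $\bids$, and let $u_i$ denote the utility of user $i$. Define
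\[
P=\sum_{i\in A}q_i,\qquad \Delta=\sum_{i\in A}(b_i-q_i),\qquad \Phi=\sum_{i\in A}(b_i-v_i)^+.
\]
The total payment is $\Rev=P+\eps\Delta$, and $W=\sum_iu_i(\bids)+\Rev$. We do not assume that users avoid overbidding. The next lemma shows that the $\eps b_i$ part of the fee deters it.

\begin{lemma}[Overbidding Is Costly]\label{l:over}
Replacing $b_i$ by $\min\{b_i,v_i\}$ never lowers the utility of $i$, and
\[
\sum_iu_i(\min\{b_i,v_i\},\bidsmi)\ge\sum_iu_i(\bids)+\eps\Phi.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:user},
\begin{equation}\label{e:truthutil}
u_i(v_i,\bidsmi)=(1-\eps)(v_i-\beta_i)^+.
\end{equation}
This includes the case in which the truthful bid loses, since then $v_i\le\alpha_i\le\beta_i$. So a loser that overbids is no worse off bidding $v_i$. A winner with $b_i>v_i$ has
\[
u_i(\bids)=-\eps(b_i-v_i)+(1-\eps)\max\{v_i-b_i,\,v_i-\beta_i\}\le-\eps(b_i-v_i)+u_i(v_i,\bidsmi).
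\]
Summing over the users gives the claim.
\end{proof}

Let $\lambda=1-\frac1e$. Following~\cite{ST13}, let $Z_i$ have density $1/(v_i-z)$ on $[0,\lambda v_i]$, with $Z_i=0$ if $v_i=0$. Its mean is $v_i/e$. We use $Z_i$ only to raise a bid, which gains an additive $\Delta/e$ over the usual smoothness inequality.

\begin{lemma}[Randomized Raises]\label{l:raise}
For every $k\ge1$,
\[
\sum_i\E_{Z_i}\big[u_i(\max\{b_i,Z_i\},\bidsmi)\big]+\Rev\ \ge\ \lambda\cdot\OPT+\frac{\Delta}{e}-\Phi.
\]
\end{lemma}

\begin{proof}
Write $u_i^*$ for the $i$th expectation. Suppose that $i$ loses, so that $b_i\le\alpha_i$. If $Z_i\le b_i$, nothing changes and its utility is 0. Otherwise it bids $Z_i\le v_i$. Its utility is then nonnegative, and is at least $v_i-Z_i$ when $Z_i>\alpha_i$. Integrating and using Lemma~\ref{l:prices}(a),
\begin{equation}\label{e:loser}
u_i^*\ge(\lambda v_i-\alpha_i)^+\ge(\lambda v_i-t(i))^+.
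\end{equation}

Suppose that $i$ wins and pays $p_i$. By Lemma~\ref{l:user}, it still wins after the deviation, and its payment grows by at most $(Z_i-b_i)^+$. We claim that, with $w_i=\max\{v_i,b_i\}$,
\[
u_i^*+p_i\ \ge\ v_i-\E[(Z_i-b_i)^+]\ \ge\ \lambda w_i+\frac{b_i}{e}-(b_i-v_i)^+.
\]
If $b_i\ge v_i$, both sides of the second inequality equal $v_i$. If $b_i<v_i$, it follows from $(Z_i-b_i)^+\le Z_i(v_i-b_i)/v_i$ and $\E[Z_i]=v_i/e$. Next, since $w_i\ge v_i$ and $w_i\ge q_i=t(i)$,
\[
\lambda w_i+\frac{q_i}{e}\ge\max\{\lambda v_i,q_i\}=q_i+(\lambda v_i-t(i))^+.
\]
Therefore
\begin{equation}\label{e:winner}
u_i^*+p_i\ge q_i+(\lambda v_i-t(i))^++\frac{b_i-q_i}{e}-(b_i-v_i)^+.
\end{equation}
Sum~\eqref{e:loser} over the losers and~\eqref{e:winner} over the winners. Since $P=k\sum_jt_j$, inequality~\eqref{e:dual} with $c_j=t_j$ finishes the proof.
\end{proof}

\begin{lemma}[Truthful Deviations]\label{l:truth}
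For every $k\ge2$,
\[
\sum_iu_i(v_i,\bidsmi)+\Rev\ \ge\ (1-\eps)\,\OPT-\frac{1-\eps k}{k-1}\,\Delta-\Phi.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_j(s_j-t_j)$. For each $j$ with $s_j>t_j$, mark exactly $k-1$ users of $A^j$ as in Lemma~\ref{l:prices}(c). A marked user in $A^j$ has $b_i-q_i\ge s_j-t_j$, and so
\begin{equation}\label{e:gap}
\Delta\ge(k-1)\Gamma.
\end{equation}
Every user has $(v_i-\beta_i)^+\ge(v_i-s(i))^+$ by Lemma~\ref{l:prices}(a). A marked user in $A^j$ has $\beta_i=t_j$ and $b_i\ge s_j=s(i)$, so for it we can instead use
\[
(v_i-\beta_i)^+\ge(v_i-s_j)+(s_j-t_j)\ge(v_i-s(i))^+-(b_i-v_i)^++(s_j-t_j).
\]
Sum over all users and apply~\eqref{e:dual} with multiplier 1 and $c_j=s_j$. Since $k\sum_js_j=P+k\Gamma$,
\[
\sum_i(v_i-\beta_i)^+\ge\OPT-(P+k\Gamma)+(k-1)\Gamma-\Phi=\OPT-P-\Gamma-\Phi.
\]
By~\eqref{e:truthutil} and $\Rev=P+\eps\Delta$, the left-hand side of the lemma is at least
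\[
(1-\eps)\OPT-(1-\eps)\Gamma+\eps\Delta-\Phi.
\]
Now apply~\eqref{e:gap}.
\end{proof}

Given a strategy profile, the {\em regret} of a user is the supremum of the gains in expected utility that it can obtain by changing its strategy. The next theorem covers approximate as well as exact equilibria.

\begin{theorem}[Welfare of Clearing-Price Auctions]\label{t:auction}
For every prior, if the users' regrets in a clearing-price auction sum to $R<\infty$, then $\E[\Phi]\le R/\eps$ and
\[
\E[W]\ge(1-\delta(k,\eps))\,\E[\OPT]-(1+1/\eps)R.
\]
\end{theorem}

\begin{proof}
Each deviation in Lemmas~\ref{l:over}--\ref{l:truth} depends only on the user's own valuation, its own bid, and fresh randomness. It is therefore a legal strategy, even when valuations are correlated. Take expectations over the valuations, the bids, and the seed. Lemma~\ref{l:over} gives $\E[\Phi]\le R/\eps$. In particular, $\Delta\le\OPT+\Phi$ has finite expectation.

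Let $\widehat W=\E[W]+(1+1/\eps)R$. Lemma~\ref{l:raise} gives
\begin{equation}\label{e:one}
\widehat W\ge\Big(1-\frac1e\Big)\E[\OPT]+\frac1e\,\E[\Delta].
\end{equation}
As $\Delta\ge0$, this proves the bound with $\frac1e$ in place of $\delta$. For $k\ge2$, put $c=\frac{1-\eps k}{k-1}$. Lemma~\ref{l:truth} gives
\begin{equation}\label{e:two}
\widehat W\ge(1-\eps)\,\E[\OPT]-c\,\E[\Delta].
\end{equation}
If $\eps>1/k$, then $c<0$, and~\eqref{e:two} proves the bound with $\eps$ in place of $\delta$. If $\eps\le1/k$, add $ec$ times~\eqref{e:one} to~\eqref{e:two}. The terms in $\Delta$ cancel, leaving
\[
\widehat W\ge\Big(1-\frac{c+\eps}{1+ec}\Big)\E[\OPT]=\Big(1-\frac{1-\eps}{k-1+e(1-\eps k)}\Big)\E[\OPT].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Lemma~\ref{l:reduce} with Theorem~\ref{t:auction} for $R=0$. Since $\Phi=0$ with probability 1, every winner has $p_i\le b_i\le v_i$, so the equilibrium is non-overpaying.
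\end{proof}

As in first-price auctions, ties can prevent exact equilibria from existing. For priors with finite support, however, $R$ can be made arbitrarily small. Let the BPs follow the inclusion rule, restrict bids to a finite grid $\{0,h,2h,\dots\}$ that covers all valuations, and take a mixed equilibrium of the resulting finite game. Overbidding never helps, and by Lemma~\ref{l:user}, rounding a bid of at most $v_i$ up to the grid costs at most $h$. Hence $R\le nh$.

When the BPs are symmetric, the guarantee depends on their combined capacity.

\begin{corollary}[Symmetric BPs]
In the BP-symmetric setting, for every prior, every IRR SPE of CPA-EQ$(\eps)$ satisfies $\E[W]\ge(1-\delta(mk,\eps))\,\E[\OPT]$. So does every SPE in which the BPs use pure strategies.
\end{corollary}

\begin{proof}
A set of users and twins is packable exactly when it has at most $mk$ members. The auction in Lemma~\ref{l:reduce} is thus the one for a single BP with block size $mk$, and Theorem~\ref{t:auction} applies.

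For the second claim, suppose that the included users do not have maximum total bid. Then some omitted user with a positive bid can take a slot that is empty, holds a shill or a duplicate, or holds a lower bid. The BP that owns this slot gains from the change. So every pure Nash equilibrium among the BPs has maximum total bid and no positive-bid shills, and is equivalent to the recommended allocation.
\end{proof}

We close by showing that little is lost in the analysis.

\begin{prop}[Theorem~\ref{t:main} Is Nearly Tight]
For every $k\ge2$ and all sufficiently small $\eps>0$, there are a game structure with block size $k$, a prior, and an IRR SPE of CPA-EQ$(\eps)$ with $\E[W]<(1-\frac1{k+2.15})\,\E[\OPT]$.
\end{prop}

\begin{proof}
Let $z=2/3$ and $\eta=\sqrt\eps$. There is one BP. There are $k$ {\em high} users, a separate group $G_g$ of $k-1$ users for each high user $g$, and $k+1$ {\em rivals}. The prior is proportional to the following weights, and all valuations not listed are 0.
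\begin{itemize}
\item State $\mathsf A_g$, with weight 1 for each $g$: user $g$ has valuation 1, and the members of $G_g$ have valuation $z+\eta$.
\item State $\mathsf B_x$, with density $\frac1{1-x}$ for $x\in(0,z]$: all high users have valuation 1, and all rivals have valuation $x$.
\item State $\mathsf C_g$, with weight $\eta z$ for each $g$: the members of $G_g$ have valuation $z+\eta$, and all rivals have valuation $z$.
\end{itemize}
Rivals bid truthfully, group members with positive valuation bid $z$, and all other bids are 0. The BP includes $k$ highest bids. It breaks ties first toward group members with positive bids, and next toward high users whose groups have a positive bid.

We check that no user gains by deviating. Users with valuation 0 pay nothing. A rival's threshold is at least its valuation, so its utility of 0 is optimal. A member of $G_g$ wins in both $\mathsf A_g$ and $\mathsf C_g$, so raising its bid does not help. Lowering its bid saves at most $\eps z$ in $\mathsf A_g$, and forfeits a weighted utility of $\eta\cdot\eta z=\eps z$ in $\mathsf C_g$. A high user $g$ wins for free in $\mathsf A_g$. With a bid $b>0$ it pays at least $\min\{b,z\}$ there, and gains at most $\int_0^{\min\{b,z\}}\frac{1-x}{1-x}\,dx=\min\{b,z\}$ in the states $\mathsf B_x$.

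The weighted welfare loss is $\int_0^z\frac{k(1-x)}{1-x}\,dx=kz$. As $\eps\to0$, the weighted optimum tends to $k(1+(k-1)z+\ln3)$. Their ratio tends to $1/(k+\frac12+\frac32\ln3)$, and $\frac12+\frac32\ln3<2.15$.
\end{proof}

\appendix

\section{Supplementary Material for Section~\ref{s:main}}

\subsection{Facts from Matroid Theory}\label{a:matroid}

Consider any finite collection of transactions, real or imaginary. A subset is packable when it can be matched into the $mk$ slots of the BPs. The packable sets are therefore the independent sets of a transversal matroid~\cite{Oxley}. The rank $r(X)$ is the size of a largest packable subset of $X$, and such a subset is a {\em basis} of $X$. The function $r$ is submodular. The following facts are standard.

\begin{prop}\label{p:matroid}
\begin{enumerate}
\item[(a)] A set $X$ is packable if and only if, for every $Q\subseteq J$, at most $k|Q|$ members $i$ of $X$ have $N(i)\subseteq Q$.
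\item[(b)] If $A\subseteq I$ is a packable set of maximum total bid, then $A_x$ is a basis of $I_x$ for every $x\ge0$. Hence all such sets have the same multiset of positive bids.
\item[(c)] Let $B$ be a basis of $X$, and let $Y$ be disjoint from $X$. Then $X$ leaves room for $Y$ if and only if $B\cup Y$ is packable. In that case, every subset of $X$ leaves room for every subset of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(a) is Hall's theorem. For~(b), the total bid of $A$ is $\int_0^\infty|A_x|\,dx\le\int_0^\infty r(I_x)\,dx$, and the greedy algorithm attains equality. Both integrands are right-continuous step functions, so for a maximum set they agree everywhere. For~(c), $B$ spans $X$, so $r(X\cup Y)=r(B\cup Y)$. This gives the equivalence. The last claim follows from submodularity and the fact that subsets of packable sets are packable.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:rate} and~\ref{t:burn}}

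Both proofs use the following instance, with a parameter $a\in\{1,k\}$. There is one BP, with access to $a$ {\em contestants}, $a$ {\em rivals}, and $k-a$ {\em incumbents}. A hidden state $\theta$ equals 0 with probability $\frac45$ and 1 with probability $\frac15$. Incumbents have valuation 6, and rivals have valuation $5\theta$. Given $\theta$, the contestants' valuations are i.i.d.:
\begin{itemize}
\item if $\theta=0$, each is 6 or 1, with probability $\frac12$ each;
\item if $\theta=1$, each is 6, 4, or 1, with probabilities $\frac12$, $\frac14$, and $\frac14$.
\end{itemize}
When $\theta=0$, the loss $\OPT-W$ is the total valuation of the unconfirmed users. When $\theta=1$, $\OPT$ is $5k$ plus the number of users with valuation 6. The loss is then at least the number of unconfirmed users with valuation 6 plus the number of confirmed users with valuation 4.

Fix a TFM and a non-overpaying SPE, and let $\ell=\E[\OPT-W]/a$. Let $i$ be a uniformly random contestant, and let $P_\theta$ be its expected payment given $\theta$ and $v_i=6$.

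\begin{lemma}[Efficiency Requires State-Dependent Fees]\label{l:sep}
$P_1-P_0\ge\frac52-100\,\ell$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
d_1&=\Pr[i\text{ is unconfirmed}\mid\theta=0,\ v_i=1],\\
d_4&=\Pr[i\text{ is confirmed}\mid\theta=1,\ v_i=4],\\
d_6&=\Pr[i\text{ is unconfirmed}\mid\theta=1,\ v_i=6].
\end{align*}
The description of the loss gives $\ell\ge\frac25d_1+\frac1{20}d_4+\frac1{10}d_6$, so $d_1+d_4+d_6\le20\ell$.

Given $\theta$, the other users' bids are independent of a contestant's valuation and bid. A contestant that imitates another of its own types therefore gets that type's distribution of outcomes in each state. We average two such equilibrium constraints over the contestants.

A contestant with valuation 4 knows that $\theta=1$. It does not gain by imitating valuation 6, so
\[
4d_4\ge4(1-d_6)-P_1.
\]
A contestant with valuation 6 assigns probability $\frac45$ to $\theta=0$. If it imitates valuation 1, it pays at most 1 in either state, because that valuation occurs in both states and the SPE is non-overpaying. Hence
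\[
6-\tfrac45P_0-\tfrac15P_1\ge\tfrac45\cdot5(1-d_1).
\]
Together these give $\frac45(P_1-P_0)\ge P_1-2-4d_1\ge2-4(d_1+d_4+d_6)\ge2-80\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Take $a=1$, and condition on the contestant having valuation 6. Couple a run with $\theta=0$ and a run with $\theta=1$ so that the contestant and the incumbents bid the same in both. Let $f_\theta$ be the probability that at least one of these $k$ users is unconfirmed in run $\theta$. Then $\ell\ge\frac25\cdot6f_0+\frac1{10}f_1\ge\frac1{10}(f_0+f_1)$.

If all $k$ are confirmed in both runs, the two blocks are identical, and so are the contestant's payments. Otherwise its payments differ by at most 6. Thus $P_1-P_0\le6(f_0+f_1)\le60\ell$. Lemma~\ref{l:sep} now gives $\ell\ge\frac1{64}$. The theorem follows because $\OPT\le6k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:burn}]
Take $a=k$. Couple a run with $\theta=0$ and a run with $\theta=1$ so that the same set $H$ of contestants has valuation 6 in both, and its members bid the same in both.

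One option for the BP in run 0 is to take the block from run 1 and replace each user outside $H$ by a shill with the same bid. Since the TFM is burn-free and shill-blind, this earns exactly what $H$ pays in run 1. The block actually chosen in run 0 is a best response, so it earns at least as much. In run 0, rivals pay nothing and contestants outside $H$ pay at most 1 each. Taking expectations gives $\frac k2(P_0+1)\ge\frac k2P_1$.

Lemma~\ref{l:sep} now gives $\ell\ge\frac3{200}$. Since $\E[\OPT]=k(\frac45\cdot\frac72+\frac15\cdot\frac{11}2)=\frac{39}{10}k$, the fraction of welfare lost is at least $\frac1{260}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:one}}

The prior below is a symmetrized and perturbed version of the example of Syrgkanis~\cite{S14}; compare the result of Jin and Lu~\cite{JL23b} for first-price auctions.

Let $m=k=1$ and $S_1=I$. When the block consists of user $i$ with bid $b$, write $p_i(b)$ for its payment and $\pi_i(b)$ for the BP's revenue. Then $0\le\pi_i(b)\le p_i(b)\le b$, and $\pi_i(b)>0$ implies that $i$ is confirmed. The empty block gives the BP payoff 0, and a shill gives it at most 0. With one BP, strong BPIC implies that every payoff-maximizing block is equivalent to the recommended one. So every SPE is IRR.

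Suppose first that, for some user $g$ and some $\eta>0$, every bid $b$ with $\pi_g(b)>0$ has $p_g(b)\ge\eta$. Give $g$ valuation $\eta$ and all other users valuation 0. Let everyone bid 0, and let the BP best respond, choosing the empty block whenever that is optimal. No user can obtain positive utility by deviating. This is an IRR SPE with welfare 0, so~(i) holds.

We may therefore assume that every user has bids with positive revenue and arbitrarily small payment. For $\nu\in(0,1)$, define a CDF by
\[
F(x)=\min\{1,\ e^{-1}(1-x)^{-\nu}\}\quad\text{for }0\le x<1,\qquad F(x)=1\quad\text{for }x\ge1.
\]
Its support lies in $[0,1)$, and its mean tends to $1-\frac2e$ as $\nu\to1$. Fix $\nu$ so that the mean is at most $1-\frac2e+\frac\gamma2$.

Under $\dists$, with probability $\frac12$ all valuations are 0. Otherwise, a uniformly random user $g$ has valuation 1, and all others have a common valuation $x\sim F$, independent of $g$. Fix an SPE with consistent tie-breaking, and let $\eta=n^{-1/2}$.

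\paragraph{Step 1: the high user earns at least $1/e$.}
With probability 1, users with valuation 0 submit only bids with zero revenue. Otherwise, with positive probability, the BP would select a bid with positive revenue in the all-zero state. Some user would then have negative expected utility at valuation 0, and would do better by bidding 0.

The all-zero state contributes nothing to $W$ or $\OPT$, and users with positive valuation know that it has not occurred. From now on we condition on its complement, where $\OPT=1$. User $g$ can win whenever $x=0$, at an arbitrarily small price. Its expected utility $U$ is therefore at least $F(0)=\frac1e$.

\paragraph{Step 2: the high user rarely wins at a price much below $x$.}
Let $\phi$ be the probability that $g$ is confirmed and pays at most $x-\eta$. Given $x$, draw independently for every user $i$ a bid $\sigma_i$ from its strategy at valuation $x$, and a bid $\tau_i$ from its strategy at valuation 1. Call $i$ {\em lucky} if it is confirmed at $(\tau_i,\sigma_{-i})$ and $p_i(\tau_i)\le x-\eta$. The number $L$ of lucky users has mean $\phi n$.

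Suppose that $i\ne h$ are both lucky. At the profile where they bid $\tau_i$ and $\tau_h$ and the others bid according to $\sigma$, one of these two is confirmed. This is because every other available block was also available at $(\tau_i,\sigma_{-i})$, where the BP ranked it below the block containing $i$.

Consider the following deviation for user $i$ at valuations $x\in(0,1)$: draw $\tau_i$, submit it if $p_i(\tau_i)\le x-\eta$, and bid 0 otherwise. This never gives negative utility. Each other user is the high user with probability $\frac1n$. So the expected utilities from these $n$ deviations, at valuations in $(0,1)$, sum to at least
\[
\frac\eta n\,\E\binom L2\ \ge\ \frac{\eta\,\phi(\phi n-1)}{2},
\]
by Jensen's inequality. The corresponding equilibrium utilities sum to at most 1. Hence $\phi\le\frac1n+\sqrt{2/(\eta n)}$, which tends to 0 as $n$ grows.

\paragraph{Step 3: the high user wins with probability at most about $1/e$.}
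Let $p=p_g(\tau_g)$, which is independent of $x$, and let $Y=F(p+\eta)\in[\frac1e,1]$. Outside an event of probability $\phi$, user $g$ is confirmed only if $x<p+\eta$. It is thus confirmed with probability at most $\E[Y]+\phi$. The definition of $F$ gives $(1-p-\eta)^+\le(eY)^{-1/\nu}$, and so
\[
\frac1e\le U\le\E[(1-p)^+Y]+\phi\le\frac1e\,\E\big[(eY)^{1-1/\nu}\big]+\eta+\phi.
\]
By convexity, $w^{1-1/\nu}\le1-c(w-1)$ for $w\in[1,e]$, where $c=(1-e^{1-1/\nu})/(e-1)>0$. It follows that $\E[Y]\le\frac1e+(\eta+\phi)/c$. Therefore
\[
\E[W]\le\E[Y]+\phi+\E[x]\le1-\frac1e+\frac\gamma2+\phi+\frac{\eta+\phi}{c}.
\]
For $n$ large enough in terms of $\gamma$ alone, this is at most $1-\frac1e+\gamma$, which proves~(ii). \qed

\end{document}
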